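# The Hodge theorem for basic forms of singular Riemannian foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A singular Riemannian foliation with closed leaves is infinitesimally polar if its leaf space is a Riemannian orbifold. It is shown that, on a closed manifold, the complex of smooth basic forms has a Hodge decomposition if and only if the foliation is infinitesimally polar. For every other such foliation the decomposition fails in degree two. No condition on the mean curvature is needed.

## Table of contents

1. Introduction
2. The basic complex
3. Reflection groups
4. Linear foliations
5. Proof of the main theorem
6. Harmonic forms versus basic cohomology

## 1. Introduction

A differential form on a foliated manifold is basic if both the form and its exterior derivative are annihilated by the vectors tangent to the leaves. The Hodge theory of these forms goes back to Reinhart [22]. For a regular Riemannian foliation of a closed manifold, the basic Hodge decomposition was proved by El Kacimi-Alaoui and Hector [10] and by Kamber and Tondeur [11]; see also Park and Richardson [21].

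Less is known when the leaves have varying dimension, as the orbits of a compact group usually do. Koszul [12] identified the basic cohomology of a compact group action with the cohomology of the orbit space. Wolak [30] showed that the basic cohomology of a singular Riemannian foliation of a closed manifold is finite dimensional. Basic functions are well understood if the mean curvature is basic, by Lytchak and Radeschi [14]. Lott [13] studied $L^2$-methods for quotients by circle actions, and Saralegi-Aranguren and Wolak [24] studied basic intersection cohomology.

None of this gives a Hodge decomposition of the smooth basic forms. As far as we know, the question of when one exists has remained open even for compact group actions. The difficulty is that the codifferential of a basic form need not be horizontal, and the horizontal projection is singular along the singular leaves.

We answer the question for all singular Riemannian foliations with closed leaves: the Hodge theorem holds exactly when the leaf space is an orbifold. This is theorem 2.3.

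For the positive half we restrict forms to a section of each slice, by the theorem of Michor [18] and its extension to foliations by Alexandrino and Gorodski [2]. On the section, the singular terms of the codifferential are absorbed into Dunkl operators, and we obtain an elliptic system.

For the negative half we show that the decomposition in degree two forces all homogeneous harmonic 2-forms of a slice to be polynomial, and that this forces the horizontal distribution to be integrable. Here we use separation of variables on cones as in Cheeger [4], and a three-ball argument of the kind used by Simon [27] and Ding [7].

## 2. The basic complex

**2.1. Basic forms.** Let $M$ be a closed Riemannian manifold and let $\mathcal F$ be a singular Riemannian foliation of $M$ with closed leaves, see [19]. A smooth form $\omega$ is *basic* if $i_X\omega=0$ and $i_Xd\omega=0$ for all vector fields $X$ tangent to the leaves. It is enough to check this on the dense set of regular points.

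The basic forms make up a complex $\Omega_b$. The pointwise inner product of two basic forms is a basic function. We write $(\ ,\ )_M$ for the $L^2$-product of $M$, and $L^2_b$ for the closure of $\Omega_b$ in $L^2$.

A *formal adjoint* of $d$ is a map $\delta_b:\Omega_b^{p+1}\to\Omega_b^p$ with $(d\alpha,\beta)_M=(\alpha,\delta_b\beta)_M$. There is at most one. We denote by $\Pi$ the orthogonal projection onto the $L^2$-closure of $d\Omega^1_b$.

**2.2. Infinitesimal foliations.** By a *linear foliation* we mean a singular Riemannian foliation $\mathcal G$ of a Euclidean space $V$ with compact leaves, one of which is $\{0\}$. It is invariant under the homotheties $m_t(v)=tv$, and it restricts to the unit sphere $S$. The normal space of the leaf through $x\in M$ carries such a foliation $\mathcal F_x$.

A linear foliation is *polar* if its horizontal distribution is integrable on the regular set. Equivalently, some linear subspace meets all leaves orthogonally [1]. Such a subspace is called a *section*. If $\dim V\le3$, every linear foliation is polar.

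The foliation $\mathcal F$ is *infinitesimally polar* if every $\mathcal F_x$ is polar. By Lytchak and Thorbergsson [15], this holds if and only if $M/\mathcal F$ is a Riemannian orbifold. Examples are polar foliations, foliations of codimension at most two, and locally standard torus actions with any invariant metric.

We shall consider a linear foliation together with a compact group $K\subset O(V)$ which permutes the leaves and acts on $V/\mathcal G$ through a finite group. A form on a ball around $0$, or on $S$, will be called *admissible* if it is smooth, basic and $K$-invariant. We use the following facts.

(1) The mean curvature vector of the regular leaves is basic [3]. Hence the codifferential of an admissible 1-form is an admissible function, on $V$ and on $S$.

(2) Averaging over the leaves is the $L^2$-projection onto the basic functions. It preserves smoothness and commutes with the Laplacian, on $V$ and on $S$ [14].

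(3) The basic polynomials form a finitely generated algebra which separates the leaves [14].

By (3), the fibers of a generating system of admissible polynomials are finite unions of leaves. So the gradients of these polynomials span the horizontal space on an open dense set.

**2.3. Main Theorem.** *Let $\mathcal F$ be a singular Riemannian foliation with closed leaves on a closed Riemannian manifold $M$. The following conditions are equivalent.*

(1) *$\mathcal F$ is infinitesimally polar.*

(2) *The differential of $\Omega_b$ has a formal adjoint $\delta_b$, the spaces $\mathcal H^p=\{\omega\in\Omega^p_b:d\omega=0,\ \delta_b\omega=0\}$ are finite dimensional, and there are orthogonal decompositions*
$$\Omega_b^p=\mathcal H^p\oplus d\Omega_b^{p-1}\oplus\delta_b\Omega_b^{p+1}.$$

(3) *The map $d:\Omega^1_b\to\Omega^2_b$ has a formal adjoint.*

(4) *The form $\Pi\alpha$ is smooth for every $\alpha\in\Omega^2_b$.*

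*If they hold, then $d+\delta_b$ is essentially self-adjoint in $L^2_b$, with compact resolvent and smooth eigenforms, and each basic cohomology class contains exactly one element of $\mathcal H^p$.*

Condition (4) is implied by the weakest form of the decomposition, namely that each basic 2-form is the sum of an element of $d\Omega_b^1$ and a form orthogonal to $d\Omega_b^1$. In particular (2) implies (3) and (4). The remaining implications are proved in section 5, after the linear analysis in sections 3 and 4.

## 3. Reflection groups

**3.1. Polar linear foliations.** Let $\mathcal G$ be polar, with section $\Sigma$. We recall some results of Terng [29], see also [20].

The leaves meet $\Sigma$ in the orbits of a finite reflection group $W$, and $V/\mathcal G$ is isometric to a closed chamber $C$. Restriction is an isomorphism from the basic polynomials onto $\mathbb R[\Sigma]^W$. Choose a linear form $\ell$ of norm one for each mirror. Then the volume of the regular leaf through $v\in\Sigma$ is a constant multiple of
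$$w(v)=\prod_\ell|\ell(v)|^{m_\ell},$$
where the $m_\ell$ are positive integers. So $\int_Vf\,dv=\mathrm{const}\cdot\int_\Sigma f\,w\,dv$ for basic functions $f$.

Each $k\in K$ induces an isometry of $C$ fixing $0$. This extends to an orthogonal map $\gamma_k$ of $\Sigma$ which normalizes $W$ and preserves $w$. Let $\Gamma$ be the finite group generated by $W$ and the $\gamma_k$. We write $V^\varepsilon$ and $\Sigma^\varepsilon$ for the open balls of radius $\varepsilon$.

**3.2. Theorem.** ([18], [2].) *Restriction to $\Sigma$ is an isomorphism from the admissible forms on $V^\varepsilon$ onto the smooth $\Gamma$-invariant forms on $\Sigma^\varepsilon$.*

We recall the reason. Let $f_1,\dots,f_q$ be free generators of $\mathbb R[\Sigma]^W$, extended to basic polynomials. On the regular set, a basic form is a combination of the products $df_I$ with basic coefficients. So its restriction is $W$-invariant and determines it.

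Conversely, Michor [18, 3.6], adapting Solomon [28], shows that a smooth $W$-invariant form is a combination of the $df_I$ with smooth $W$-invariant coefficients. These coefficients are smooth functions of the $f_i$ by Schwarz [25], so the form extends. Finally, $k^*$ corresponds to $\gamma_k^*$.

**3.3. Dunkl operators.** Let $x^1,\dots,x^q$ be orthonormal coordinates on $\Sigma$, write $\ell=\sum\ell_ix^i$, and let $s_\ell$ be the reflection in $\ker\ell$. The Dunkl operators
$$T_iu=\partial_iu+\sum_\ell\frac{m_\ell}2\,\ell_i\,\frac{u-u\circ s_\ell}{\ell}$$
commute, preserve smoothness, and are skew-symmetric in $L^2(w)=L^2(\Sigma,w\,dv)$, see [8], [6]. We apply them componentwise to vector valued functions.

The Dunkl transform $u\mapsto\hat u$ is unitary on $L^2(w)$, preserves the Schwartz space, and turns $T_j$ into multiplication by $\sqrt{-1}\,\xi_j$ [6]. Its kernel $E$ is symmetric and satisfies $|\partial_x^\nu E(x,\sqrt{-1}\,\xi)|\le|\xi|^{|\nu|}$ [23].

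For $s\in\mathbb Z$ let $H^s$ be the completion of the Schwartz space for the norm $\|u\|_s=\|(1+|\xi|^2)^{s/2}\hat u\|_{L^2(w)}$. The kernel estimate has two consequences.

(1) The intersection of all $H^s$ consists of smooth functions, by the inversion formula.

(2) A bounded subset of $H^1$ with supports in a fixed ball is relatively compact in $H^0$. Indeed, the transforms are uniformly bounded and equicontinuous, and their tails are uniformly small.

An *operator of order zero* will be a finite sum of maps $u\mapsto\varphi\cdot(u\circ\sigma)$, where $\sigma\in W$ and $\varphi$ is a smooth matrix function which is bounded together with all its derivatives. For such a $\varphi$ the commutator
$$[T_i,\varphi]u=(\partial_i\varphi)u+\sum_\ell\frac{m_\ell}2\,\ell_i\,\frac{\varphi-\varphi\circ s_\ell}{\ell}\,(u\circ s_\ell)\tag3$$
is of order zero. The group $W$ acts isometrically on each $H^s$. So operators of order zero are bounded on every $H^s$, by induction for $s\ge0$ and by duality for $s<0$. With $\Delta_T=\sum T_i^2$, it follows that $[\Delta_T,\varphi]:H^s\to H^{s-1}$ is bounded.

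**3.4. Proposition.** *Let $c^1,\dots,c^q$ be smooth matrix functions near $0$ whose values at $0$ are skew-symmetric and satisfy $c^ic^j+c^jc^i=-2\delta^{ij}$. Put $L=\sum c^iT_i$. Then there is a ball $U$ around $0$ with the following property. If $s\ge0$, if $u\in H^s$ has support in $U$, and if $Lu\in H^s$, then $u\in H^{s+1}$ and*
$$\|u\|_{s+1}\le C_s(\|Lu\|_s+\|u\|_s).\tag1$$

*Proof.* Choose $U$ small and change the $c^i$ outside $U$, so that they are constant outside a compact set and $\sum_i\sup|c^i-c^i(0)|\le\frac12$. We shall make no further use of the support of $u$.

Assume first that $u\in H^{s+1}$. The Dunkl transform gives $\|\sum c^i(0)T_iu\|_0^2=\sum\|T_iu\|_0^2$, and this implies (1) for $s=0$. For $s>0$ apply the case $s-1$ to each $T_ju$. The error term $[L,T_j]=\sum_i[c^i,T_j]T_i$ is bounded from $H^s$ to $H^{s-1}$, so (1) follows.

Now let $u\in H^s$ and $Lu\in H^s$. For $0<t\le1$ put $J_t=(1-t\Delta_T)^{-1}$. The operators $\sqrt t\,J_t:H^r\to H^{r+1}$ are bounded uniformly in $t$. Hence so are
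$$[c^i,J_t]=-t\,J_t[\Delta_T,c^i]J_t:H^{s-1}\to H^s.$$
Therefore $LJ_tu=J_tLu+\sum[c^i,J_t]T_iu$ stays bounded in $H^s$. By (1), $J_tu$ stays bounded in $H^{s+1}$. So $u\in H^{s+1}$. ∎

**3.5. The weighted codifferential.** Let $h$ be a $\Gamma$-invariant Riemannian metric on $\Sigma^\varepsilon$ which is Euclidean at $0$. Let $\rho$ be a smooth positive $\Gamma$-invariant function. We consider the product
$$(\alpha,\beta)=\int\langle\alpha,\beta\rangle_h\,\rho\,w\,dv=\int\langle A\alpha,\beta\rangle\,w\,dv.$$
Here $A$ is a smooth $\Gamma$-equivariant field of positive endomorphisms of $\Lambda\Sigma^*$. Gradients are taken with respect to $h$.

**Lemma.** *On the smooth $\Gamma$-invariant forms, $d$ has a formal adjoint $\delta_b$ for this product. On these forms*
$$d+\delta_b=\sum_ic^iT_i+b,\qquad c^i=dx^i\wedge{}-i_{\nabla x^i},$$
*where $b$ is a smooth $\Gamma$-equivariant field of endomorphisms.*

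The use of Dunkl operators in the de Rham complex is due to Dunkl, de Jeu and Opdam [9].

*Proof.* On each chamber $w$ is a polynomial which vanishes on the boundary. Integration by parts on the chambers gives the adjoint
$$\delta_b\omega=-\sum_ii_{\nabla x^i}\partial_i\omega-\sum_\ell\frac{m_\ell}{\ell}\,i_{\nabla\ell}\,\omega+b_0\omega,\tag1$$
where $b_0$ is smooth and equivariant. We must show that this expression is smooth.

Let $n_\ell$ be the Euclidean normal of $\ker\ell$ with $\ell(n_\ell)=1$. On $\Lambda\Sigma^*$ we have $1-s_\ell=2\,d\ell\wedge i_{n_\ell}$. So for an invariant form $\omega$,
$$T_i\omega=\partial_i\omega+\sum_\ell\frac{m_\ell\ell_i}{\ell}\,d\ell\wedge i_{n_\ell}\omega.$$
It follows that $\sum dx^i\wedge T_i\omega=d\omega$. Since $\omega=d\ell\wedge i_{n_\ell}\omega+i_{n_\ell}(d\ell\wedge\omega)$, formula (1) becomes
$$\delta_b\omega=-\sum_ii_{\nabla x^i}T_i\omega-\sum_\ell\frac{m_\ell}{\ell}\,i_{\nabla\ell}\,i_{n_\ell}(d\ell\wedge\omega)+b_0\omega.$$

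The reflection $s_\ell$ is an isometry of $h$, so $\nabla\ell$ is proportional to $n_\ell$ along the mirror. Thus the endomorphism field $i_{\nabla\ell}\,i_{n_\ell}$ vanishes on the mirror, and it is smoothly divisible by $\ell$. Equivariance is clear from the formula. ∎

**3.6. Corollary.** *In the situation of 3.5 there is $\varepsilon_0>0$ with the following property. Let $u$ and $f$ be $\Gamma$-invariant forms, locally in $L^2(w)$, such that*
$$(u,(d+\delta_b)\varphi)=(f,\varphi)$$
*for all smooth invariant $\varphi$ with compact support. Let $s\ge0$. If $\chi u$ and $\chi f$ lie in $H^s$ for all radial $\chi\in C_c^\infty(\Sigma^{\varepsilon_0})$, then $\chi u\in H^{s+1}$ for all such $\chi$. Moreover $\|\chi u\|_1$ is bounded by the local $L^2(w)$-norms of $u$ and $f$.*

*Proof.* We have
$$\int\Big\langle Au,\Big(\sum c^iT_i+b\Big)\varphi\Big\rangle w\,dv=\int\langle Af,\varphi\rangle\,w\,dv$$
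for invariant $\varphi$. All data are equivariant, so averaging over $\Gamma$ gives the same equation for every test form $\varphi$.

Choose a radial cutoff $\chi'$ which equals $1$ on a ball containing the support of $\chi$. By 3.3.3 the form $y=\chi Au$ satisfies
$$-\sum_i(c^i)^{\top}T_iy=\chi Af+Z(\chi'Au),$$
where $Z$ has order zero. The matrices $-(c^i)^\top$ are as in 3.4. So $y\in H^{s+1}$, with the estimate 3.4.1, and the same holds for $\chi u=A^{-1}y$. ∎

## 4. Linear foliations

**4.1.** In this section $\mathcal G$ and $K$ are as in 2.2, and $n=\dim V\ge4$. We write $r=|v|$ and $B_R=\{r<R\}$. The operators $\delta$ and $\Delta=d\delta+\delta d$ are the Euclidean ones.

We fix a smooth field $A$ of positive symmetric endomorphisms of $\Lambda V^*$, defined near $0$, which preserves the degree of forms and satisfies $A(0)=\mathrm{Id}$.

A form has *weight* $k$ if $m_t^*\omega=t^k\omega$. The lowest nonzero Taylor term of an admissible form $\omega$ is a limit of forms $t^{-k}m_t^*\omega$, so it is admissible. The radial homotopy operator preserves admissibility, so a closed admissible 2-form on a ball has an admissible primitive.

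**4.2. Lemma.**

(1) *Let $\theta$ be a homogeneous polynomial 1-form on $V$. If $\int_S\langle\Delta\theta,\theta\rangle=0$, then $\Delta\theta=0$.*

(2) *Suppose that $\delta(df\wedge dg)$ is horizontal for all homogeneous admissible polynomials $f$ and $g$. Then $\mathcal G$ is polar. The same is true if the hypothesis holds for the restrictions to $S$ and the codifferential of $S$.*

*Proof.* (1) The operator $\Delta$ acts as $-\sum\partial_i^2$ on the coefficients. Write $\theta=\sum_ir^{2i}\theta_i$, where the $\theta_i$ have homogeneous harmonic coefficients. Then $\Delta(r^{2i}\theta_i)=-a_ir^{2i-2}\theta_i$, with $a_0=0$ and $a_i>0$ for $i>0$. Spherical harmonics of different degrees are orthogonal, so $\sum a_i\|\theta_i\|^2_{L^2(S)}=0$. Thus $\theta=\theta_0$.

(2) On any Riemannian manifold we have
$$\delta(df\wedge dg)=(\Delta f)\,dg-(\Delta g)\,df-[\nabla f,\nabla g]^\flat.$$
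So the brackets of the gradients are horizontal. By 2.2 the horizontal distribution is integrable on a dense open set, hence on the whole regular set. Integrability on $S$ implies integrability on $V$, by homogeneity. ∎

**4.3. Proposition.** *Suppose that for each admissible polynomial 1-form $\theta$ there is an admissible 1-form $\tau$ near $0$ with*
$$\int\langle A\tau,\psi\rangle=\int\langle A\,d\theta,d\psi\rangle$$
*for all admissible $\psi$ supported near $0$. Then $\mathcal G$ is polar.*

*Proof.* Let $\mathcal P_k$ be the space of admissible polynomial 1-forms of weight $k$, and let $\theta\in\mathcal P_k$. For any admissible $\psi$ with compact support and for small $t$, rescaling gives
$$\int\langle A(tv)\,t^{2-k}m_t^*\tau,\psi\rangle=\int\langle A(tv)\,d\theta,d\psi\rangle.\tag1$$
Suppose that the lowest Taylor term $\tau_i$ of $\tau$ has weight $i<k-2$. Multiplying (1) by $t^{k-2-i}$ and letting $t\to0$, we find that $\tau_i$ is orthogonal to all $\psi$. This is absurd, since we may take $\psi=\chi(r)\tau_i$.

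So $t^{2-k}m_t^*\tau$ tends to an element $\tau'\in\mathcal P_{k-2}$, and $\delta d\theta-\tau'$ is orthogonal to all $\psi$. By 2.2.1 we also have $d\delta\theta\in\mathcal P_{k-2}$. Thus:

(2) There is $\tau''\in\mathcal P_{k-2}$ such that $\Delta\theta-\tau''$ is orthogonal to all admissible forms with compact support.

We prove by induction on $k$ that $\Delta\mathcal P_k\subset\mathcal P_{k-2}$. For $\theta'\in\mathcal P_{k-2}$, the form $\Delta(r^2\theta')$ differs from $r^2\Delta\theta'$ by a constant multiple of $\theta'$. So by induction $\theta'\mapsto\Delta(r^2\theta')$ maps $\mathcal P_{k-2}$ to itself. This map is injective, because no nonzero harmonic polynomial is divisible by $r^2$. Hence it is bijective.

Choose $\theta'$ with $\Delta(r^2\theta')=\tau''$, and put $\theta_0=\theta-r^2\theta'$. By (2), $\Delta\theta_0$ is orthogonal to $\chi(r)\theta_0$ for every cutoff $\chi$. So $\Delta\theta_0=0$ by 4.2.1, and $\Delta\theta=\tau''$. This completes the induction.

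In particular $\delta d\theta=\Delta\theta-d\delta\theta$ is horizontal. Take $\theta=f\,dg$ and apply 4.2.2. ∎

**4.4. Eigenforms on the sphere.** Let $\mathcal C$ and $\mathcal A$ be the spaces of admissible functions and admissible 1-forms on $S$. By 2.2.1 and 2.2.2 we have $\mathcal A=d\mathcal C\oplus\mathcal A_0$, where $\mathcal A_0$ consists of the coclosed forms in $\mathcal A$.

On coclosed 1-forms on $S$, the norm $\|d\eta\|$ is equivalent to the usual Sobolev norm $W^{1,2}$. By Rellich's theorem, the $W^{1,2}$-closure of $\mathcal A_0$ therefore has an $L^2$-orthonormal basis $\varphi_1,\varphi_2,\dots$ with
$$(d\varphi_j,d\eta)=\lambda_j(\varphi_j,\eta)\quad\text{for all }\eta\in\mathcal A.\tag1$$
Here $0<\lambda_1\le\lambda_2\le\dots$, and only finitely many $\lambda_j$ lie below any bound. Each $\eta\in\mathcal A$ has an expansion $\eta=df+\sum(\eta,\varphi_j)\varphi_j$ with $f\in\mathcal C$, convergent in $W^{1,2}$. The $\varphi_j$ need not be smooth, because (1) is required only for admissible $\eta$.

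We pull forms on $S$ back to $V\setminus0$ by the radial projection. Define $s_j>0$ by $s_j(s_j+n-4)=\lambda_j$, and put
$$\omega_j=d(r^{s_j}\varphi_j).$$
This is a 2-form of weight $s_j$. For any 2-form $\omega$ let
$$N(\omega,R)^2=R^{4-n}\int_{B_R}|\omega|^2,$$
so that $N(m_t^*\omega,R)=N(\omega,tR)$.

A *model solution* is a 2-form $\omega\in L^2(B_1)$ with two properties. It is an $L^2$-limit of forms $d\eta$ with $\eta$ admissible on $\overline B_1$. And $\int\langle\omega,d\psi\rangle=0$ for all admissible $\psi$ with compact support in $B_1$.

**4.5. Lemma.** *Every model solution is an orthogonal sum $\omega=\sum a_j\omega_j$, and*
$$N(\omega,R)^2=\sum_js_ja_j^2R^{2s_j}\qquad(0<R\le1).$$

*Proof.* Write an admissible 1-form as $\eta=g\,dr+\eta(r)$, with $g(r,\cdot)\in\mathcal C$ and $\eta(r)\in\mathcal A$. Put $u_j(r)=(\eta(r),\varphi_j)$. Then
$$d\eta=dr\wedge\Big(e(r)+\sum u_j'\varphi_j\Big)+\sum u_j\,d\varphi_j,\tag1$$
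where $e(r)$ lies in the $L^2$-closure of $d\mathcal C$. Moreover
$$\int_{B_R}|d\eta|^2=\int_0^R\Big(\|e\|^2r^{n-3}+\sum_j\big(u_j'^2r^{n-3}+\lambda_ju_j^2r^{n-5}\big)\Big)dr.\tag2$$
So any $L^2$-limit $\omega$ of such forms is again given by (1) and (2), with $u_j\in W^{1,2}_{\rm loc}(0,1)$.

Let $\chi\in C_c^\infty(0,1)$. Testing with $\psi=\chi(r)f\,dr$ for $f\in\mathcal C$ gives $e=0$. The form $\chi(r)\varphi_j$ is a $W^{1,2}$-limit of admissible test forms, and testing with it gives
$$(r^{n-3}u_j')'=\lambda_jr^{n-5}u_j.$$
The solutions are spanned by $r^{s_j}$ and $r^{-(s_j+n-4)}$. The second one makes (2) infinite. So $u_j=a_jr^{s_j}$, and (2) gives the formula for $N$. ∎

Let us call a 2-form $\omega$ *$A$-harmonic on $B_R$* if it is admissible and closed on $\overline B_R$, and $\int\langle A\omega,d\psi\rangle=0$ for all admissible $\psi$ with compact support in $B_R$.

**4.6. Lemma.** *Let $s>0$ be different from all $s_j$. Then there is $R_0>0$ such that, for $R\le R_0$ and $\omega$ $A$-harmonic on $B_R$,*
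$$N(\omega,R)\le2^sN(\omega,R/2)\quad\Longrightarrow\quad N(\omega,R/2)\le2^sN(\omega,R/4).$$

*Proof.* Suppose not. After rescaling we get fields $A_i\to\mathrm{Id}$, uniformly on $B_1$, and $A_i$-harmonic forms $\omega^i$ on $B_1$ with
$$N(\omega^i,1)\le2^s,\qquad N(\omega^i,\tfrac12)=1,\qquad N(\omega^i,\tfrac14)<2^{-s}.$$

The radial homotopy gives an admissible primitive $\eta$ of $\omega^i$ with $\eta(\partial_r)=0$. Solve $\Delta f=\delta\eta$ on $B_1$ with $\partial_rf=0$ on $S$ and with mean value zero. By uniqueness, 2.2.1 and 2.2.2, the function $f$ is admissible. So $\eta_i=\eta-df$ is an admissible coclosed primitive of $\omega^i$ whose normal component vanishes on $S$. Gaffney's inequality on the ball [26] gives $\|\eta_i\|_{W^{1,2}}\le C\|\omega^i\|_{L^2}$.

Passing to a subsequence, $\eta_i\to\eta_\infty$ weakly in $W^{1,2}$ and strongly in $L^2$. The form $\omega=d\eta_\infty$ is a model solution, since the weak closure of a linear subspace equals its strong closure.

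Let $\chi\ge0$ be a radial cutoff with compact support in $B_1$, equal to $1$ on $B_{1/2}$. Testing with $\chi\eta_i$ gives
$$\int\chi\langle A_i\omega^i,\omega^i\rangle=-\int\langle A_i\omega^i,d\chi\wedge\eta_i\rangle\longrightarrow-\int\langle\omega,d\chi\wedge\eta_\infty\rangle=\int\chi|\omega|^2.$$
The last equality holds because $\int\langle\omega,d(\chi\eta_i)\rangle=0$ for all $i$. Thus $\omega^i\to\omega$ strongly in $L^2(B_{1/2})$. Consequently
$$N(\omega,1)\le2^s,\qquad N(\omega,\tfrac12)=1,\qquad N(\omega,\tfrac14)\le2^{-s}.$$
By 4.5,
$$0\ge4^{-s}N(\omega,1)^2+4^sN(\omega,\tfrac14)^2-2N(\omega,\tfrac12)^2=\sum_js_ja_j^2\,4^{-s_j}\big(4^{s_j-s}+4^{s-s_j}-2\big).$$
Each bracket is positive. So $\omega=0$, a contradiction. ∎

**4.7. Proposition.** *If every $\omega_j$ is a polynomial model solution, then $\mathcal G$ is polar.*

*Proof.* Inserting the Euler field into $\omega_j$ shows that $\theta=r^{s_j}\varphi_j$ is an admissible polynomial form. We have $\delta\theta=0$, since $\varphi_j$ is coclosed. Testing $\omega_j=d\theta$ with $\chi(r)\theta$ gives $\int_S\langle\Delta\theta,\theta\rangle=0$. By 4.2.1 we get $\delta\omega_j=\Delta\theta=0$ on $V$.

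We may therefore test $\omega_j$ with $\chi(r)\nu$, where $\chi\in C_c^\infty(0,\infty)$ and $\nu$ is an arbitrary smooth 1-form on $S$. This gives
$$0=\int\langle\omega_j,d(\chi\nu)\rangle=\big((d\varphi_j,d\nu)-\lambda_j(\varphi_j,\nu)\big)\int_0^\infty\chi\,r^{s_j+n-5}dr.$$

Let $\nu$ be dual to a vector field tangent to the leaves. Then $(\varphi_j,\nu)=0$, so $(d\varphi_j,d\nu)=0$ for all $j$. By the expansion in 4.4, $(d\eta,d\nu)=0$ for all $\eta\in\mathcal A$. This says that $\delta d\eta$ is horizontal on $S$. Take $\eta=f\,dg$ and apply 4.2.2. ∎

## 5. Proof of the main theorem

**5.1. Slices.** Let $x\in M$, let $L$ be its leaf, and put $V=\nu_xL$ and $\mathcal G=\mathcal F_x$. We use the slice theorem of Mendes and Radeschi [17]. It provides a group $K$ as in 2.2 and a principal $K$-bundle $P\to L$ such that the normal exponential map is a diffeomorphism
$$P\times_KV^\varepsilon\longrightarrow\operatorname{Tub}^\varepsilon(L).$$
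The leaves in the tube are the images of the sets $P\times(\text{leaf of }\mathcal G)$. After passing to a component of $P$ and its stabilizer in $K$, we may assume that $P$ is connected.

**Lemma.** *Restriction to the slice is an isomorphism from the basic forms on the tube onto the admissible forms on $V^\varepsilon$. There are a smooth field $g^*$ of inner products on $V^*$, Euclidean at $0$, and a positive admissible function $\rho$, such that*
$$(\alpha,\beta)_M=\int_{V^\varepsilon}g^*(\alpha,\beta)\,\rho\,dv$$
*for basic forms $\alpha,\beta$, one of which is supported in the tube. The function $g^*(\alpha,\beta)$ is the restriction of $\langle\alpha,\beta\rangle$ to the slice.*

*Proof.* Pull a basic form back to $P\times V^\varepsilon$. The result is horizontal and invariant along the connected factor $P$. So it comes from a form on $V^\varepsilon$, which is admissible. Conversely, the identity component of $K$ preserves each leaf of $\mathcal G$. So an admissible form is horizontal for $K$, and it descends to a basic form on the tube.

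A local section of $P$ identifies part of the tube with $O\times V^\varepsilon$, where $O\subset L$ is a neighborhood of $x$. Basic forms then take their values in $\Lambda V^*$. Let $g^*(v)$ be the restriction to $V^*$ of the dual metric of $M$ at $(x,v)$. It is Euclidean at $v=0$.

Integration of the Riemannian density over $P$ gives a smooth positive $K$-invariant function $\rho_0$ with $\int_Mf=\int f\rho_0\,dv$ for all basic functions $f$ supported in the tube. By 2.2.2 we may replace $\rho_0$ by its average $\rho$ over the leaves. ∎

When working in one tube, we multiply $(\ ,\ )_M$ by a constant so that $\rho(0)=1$. The product then has the form $\int\langle A\alpha,\beta\rangle\,dv$, with $A$ as in 4.1.

**5.2. Proof that (1) implies (2) and the last assertions.** Let $\Sigma$ be a section of $\mathcal F_x$. By 5.1 and 3.2, the basic forms on the tube are the $\Gamma$-invariant forms on $\Sigma^\varepsilon$.

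At a regular point of $\Sigma$, the values of basic forms lie in $\Lambda\Sigma^*\subset\Lambda V^*$. Let $h$ be the metric on $\Sigma^\varepsilon$ which is dual to the restriction of $g^*$ to $\Sigma^*$. It is smooth, and Euclidean at $0$. It is $\Gamma$-invariant, because the inner product of the differentials of two invariant polynomials is invariant, and these differentials span $\Sigma^*$ on a dense set. By 3.1 we are in the situation of 3.5, up to a constant factor.

So $d$ has a formal adjoint on each tube. By uniqueness these adjoints agree on overlaps. Radial cutoffs give a basic partition of unity, and we obtain a formal adjoint $\delta_b$ on $\Omega_b$.

Put $D=d+\delta_b$, and let $D^*$ be its Hilbert space adjoint in $L^2_b$. Cover $M$ by finitely many tubes which are small enough for 3.6. Then 3.6, together with 3.3.1, 3.3.2 and 3.2, gives two statements.

(a) The domain of $D^*$, with the graph norm, embeds compactly into $L^2_b$.

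(b) If $\lambda\in\mathbb C$ and $D^*u-\lambda u$ is smooth, then $u$ is smooth.

By (b) and the symmetry of $D$, the operators $D^*\pm\sqrt{-1}$ are injective. So $D$ is essentially self-adjoint. By (a) its resolvent is compact, and by (b) its eigenforms are smooth.

Since $\|D\omega\|^2=\|d\omega\|^2+\|\delta_b\omega\|^2$, the kernel of $D^*$ is $\mathcal H=\bigoplus\mathcal H^p$. It is finite dimensional. A smooth basic form orthogonal to $\mathcal H$ equals $D^*u$ for some $u$, and $u$ is smooth by (b). Thus $\Omega_b=\mathcal H\oplus D\Omega_b$.

The spaces $\mathcal H$, $d\Omega_b$ and $\delta_b\Omega_b$ are mutually orthogonal, so (2) follows. A closed form is orthogonal to $\delta_b\Omega_b$. Hence each basic class contains exactly one harmonic form. ∎

**5.3. Proof that (3) implies (1).** Fix $x$; we may assume that $\dim V\ge4$. Let $\theta$ be an admissible polynomial 1-form. Cutting off $d\theta$ radially gives $\alpha\in\Omega^2_b$ which equals $d\theta$ near $L$. The restriction $\tau$ of $\delta_b\alpha$ to the slice satisfies the hypothesis of 4.3. So $\mathcal F_x$ is polar. ∎

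**5.4. Proof that (4) implies (1).** Again fix $x$ with $n=\dim V\ge4$. We shall verify the hypothesis of 4.7.

For a 2-form $\alpha$ supported in $B_2$ and for small $t$, put $\alpha^t=m_{1/t}^*\alpha$. If $\alpha$ is an $L^2$-limit of admissible forms, then $\alpha^t$ is an element of $L^2_b$, and
$$\|\alpha^t\|_M=(1+o(1))\,t^{(n-4)/2}\|\alpha\|_{L^2(V)}\qquad(t\to0).\tag1$$

**Claim.** *For each $j$ and each $\kappa>0$ there is an admissible 2-form $\alpha_j'$, supported in $\{1<r<2\}$, such that for all small $t$*
$$\big\|m_t^*\big(\Pi(\alpha_j')^t\big)-\omega_j\big\|_{L^2(B_1)}<\kappa.$$

Let $\chi(r)$ be smooth, equal to $1$ for $r\le\frac43$ and to $0$ for $r\ge\frac53$. Put
$$\psi_j=\chi\,r^{s_j}\varphi_j,\qquad\beta_j=a(r)\,dr\wedge\varphi_j+b(r)\,d\varphi_j,$$
where
$$a=\chi\,s_jr^{s_j-1},\qquad b=\lambda_j^{-1}r^{5-n}(r^{n-3}a)'.$$
For $r\le\frac43$ we have $d\psi_j=\beta_j=\omega_j$. So $\alpha_j=d\psi_j-\beta_j$ is supported in $\{\frac43\le r\le\frac53\}$. Approximating $\varphi_j$ in $W^{1,2}$ by admissible forms, we obtain admissible forms $\alpha_j'$, with the same support condition, which are as close to $\alpha_j$ in $L^2$ as we wish.

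Cutting off $\psi_j$ on $B_\sigma$ changes $d\psi_j$ by $O(\sigma^{s_j+(n-4)/2})$ in $L^2$. Hence $d\psi_j$ is an $L^2$-limit of differentials of admissible forms supported in $B_2$, and
$$\Pi(d\psi_j)^t=(d\psi_j)^t.\tag2$$

For any admissible $\eta$ on $\overline B_2$, formula 4.5.1 gives
$$\int\langle\beta_j,d\eta\rangle=\int_0^2\big(a\,u_j'\,r^{n-3}+\lambda_jb\,u_j\,r^{n-5}\big)dr=\int_0^2(r^{n-3}a\,u_j)'\,dr=0.$$
Here $u_j$ is bounded and $r^{n-3}a\to0$ as $r\to0$. So for $\eta\in\Omega^1_b$, the forms $\beta_j^t$ and $d\eta$ are orthogonal for the Euclidean product of the slice. Since $A-\mathrm{Id}=O(t)$ on $B_{2t}$, we get
$$|(\beta_j^t,d\eta)_M|\le Ct\,\|\beta_j^t\|_M\|d\eta\|_M,\qquad\text{hence}\qquad\|\Pi\beta_j^t\|_M\le Ct\,\|\beta_j^t\|_M.\tag3$$
By (2),
$$\Pi(\alpha_j')^t-(d\psi_j)^t=\Pi(\alpha_j'-\alpha_j)^t-\Pi\beta_j^t.$$
The claim now follows from (1) and (3).

We come to the use of condition (4). Fix $s>0$ different from all $s_j$, and let $J$ be the number of indices with $s_j<s$. Assume that $J>0$. Let $\mathcal U$ be the span of the forms $\Pi(\alpha_j')^t$ for $j\le J$, restricted to the slice.

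By condition (4) these forms are smooth. They are closed and basic, being $L^2$-limits of exact basic forms. They are $A$-harmonic on $B_t$, because
$$(\Pi(\alpha_j')^t,d\psi)_M=((\alpha_j')^t,d\psi)_M=0$$
for admissible $\psi$ supported in $B_t$.

The forms $\omega_1,\dots,\omega_J$ are linearly independent on $B_{1/2}$. Each linear combination $\omega$ of them satisfies $N(\omega,1)\le2^{s_J}N(\omega,\frac12)$, and $s_J<s$. Choose first $\kappa$ and then $t\le R_0$ small, with $R_0$ from 4.6. By the claim, $\dim\mathcal U=J$, and every nonzero $\omega\in\mathcal U$ satisfies
$$0<N(\omega,t)\le2^sN(\omega,t/2).$$
Repeated use of 4.6 gives $N(\omega,2^{-i}t)\ge2^{-is}N(\omega,t)$ for all $i$. Hence $\omega$ has a nonzero Taylor term of weight at most $s$.

The lowest Taylor term of $\omega$ is the limit of $\sigma^{-k}m_\sigma^*\omega$ as $\sigma\to0$, for some integer $k\le s$. It is therefore a polynomial model solution of weight $k$. Let $\mathcal Q_k$ be the space of all such solutions. By 4.5, $\mathcal Q_k$ is contained in the span of the $\omega_j$ with $s_j=k$. Filtering $\mathcal U$ by the weight of the lowest Taylor term, we obtain
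$$J=\dim\mathcal U\le\sum_{k\le s}\dim\mathcal Q_k\le\sum_{k\le s}\#\{j:s_j=k\}\le J.$$
So equality holds throughout, and every $\omega_j$ with $s_j<s$ is a polynomial model solution. Since $s$ can be arbitrarily large, this is true for all $j$. By 4.7, $\mathcal F_x$ is polar. ∎

## 6. Harmonic forms versus basic cohomology

**6.1. Group actions.** Let a compact Lie group $G$, not necessarily connected, act isometrically on $M$. Theorem 2.3 holds for the complex of horizontal $G$-invariant forms, with the same proof. In 5.1 one takes $K=G_x$, lets $\mathcal G$ consist of the orbits of the identity component of $G_x$, and uses the slice description of basic forms in [18, 4.2]. So this complex has a Hodge decomposition if and only if all slice representations are polar.

Degree two is the first in which anything can go wrong. If $\alpha$ is a basic 1-form, then $\delta\alpha$ is invariant, so $\Delta f=\delta\alpha$ has an invariant solution. The form $\alpha-df$ is then basic and coclosed.

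**6.2. Classes without harmonic representatives.** Even without a formal adjoint, we may call a closed basic form *harmonic* if it is orthogonal to all exact basic forms. Such a form is the unique element of least norm in the $L^2$-closure of its class. The following example shows two ways in which it can fail to exist.

Let $S^1$ act on $S^{2m+2}\subset\mathbb C^{m+1}\times\mathbb R$ by scalar multiplication on the first factor, where $m\ge1$. The regular part of the quotient is $(0,\pi)\times\mathbb CP^m$, with the distance $t$ from a fixed point as first coordinate. Let $e$ be the Kähler form of $\mathbb CP^m$. For $a\in C_c^\infty(0,\pi)$ with $\int a=1$, the forms
$$\omega_a=a(t)\,dt\wedge e$$
are closed and basic, and they all represent the same class.

This class is not zero. Indeed, the integral of a smooth basic 2-form $\eta$ over $\{t\}\times\mathbb CP^1$ is $O(\sin^2t)$. So $d\eta$ has integral zero over $(0,\pi)\times\mathbb CP^1$, whereas $\omega_a$ does not. We have
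$$\|\omega_a\|^2=\mathrm{const}\cdot\int_0^\pi a(t)^2\sin^{2m-3}t\,dt.$$

If $m\ge2$, then $\int_0^\pi\sin^{3-2m}t\,dt=\infty$, and the infimum of these norms is zero. So a nonzero basic class has representatives of arbitrarily small norm, and it has no harmonic one.

If $m=1$, the form $\omega_*=\frac12\sin t\,dt\wedge e$ is an $L^2$-limit of forms $\omega_a$. Its product with $d\eta$ is a constant multiple of the integral of $d\eta$ over the quotient, which is zero. So a harmonic representative would have to equal $\omega_*$. But the pointwise norm of $\omega_*$ is a constant multiple of $1/\sin t$, which is unbounded at the two fixed points.

**6.3. Remarks.** For locally polar foliations, metrics can be lifted from the leaf space so as to preserve the sections; see Mendes [16] for group actions and Corro and May-Custodio [5] in general. The argument of section 3 does not need such a lift.

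We have assumed throughout that the leaves are closed. Singular foliations with non-closed leaves are not covered by theorem 2.3.
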